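# The Yamabe problem and the Yamabe flow on manifolds with edge-cone singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study metrics with cone angles less than 2π along a submanifold of codimension two, in any dimension n ≥ 3. Assume that no 2-sphere has intersection number one with a component of the edge. We prove that every conformal class contains a Yamabe minimizer, and that in the positive case the Yamabe flow converges for arbitrary initial energy. Without the topological assumption, both statements fail in every dimension. The main new tools are a positive mass theorem at edge points and a stability theorem for the singular sphere.

## 1. Introduction

Let $M$ be a closed connected oriented manifold of dimension $n\ge3$. Let $\Sigma\neq\emptyset$ be a closed oriented submanifold of codimension two, with components $\Sigma_j$, and fix $\beta_j\in(0,1)$. A tubular neighbourhood gives local polar coordinates $(r,\theta,y)$ near $\Sigma_j$. With $\beta=\beta_j$, the model is the flat cone
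$$C_\beta=(\mathbb R^2\times\mathbb R^{n-2},\ g_\beta=dr^2+\beta^2r^2d\theta^2+|dy|^2).$$

A symmetric 2-tensor, smooth off $\Sigma$, is *admissible* if its coefficients in the coframe $dr,\beta r\,d\theta,dy^i$ are smooth in $(r,\theta,y)$ up to $r=0$, and if at $r=0$ it has the form
$$a(y)(dr^2+\beta^2r^2d\theta^2)+b_{ij}(y)\,dy^idy^j .$$
An *edge-cone metric* is an admissible tensor that is positive definite up to $r=0$. This includes the feasible metrics of Bahuaud–Vertman [BV1] whose link is a circle. Conformal factors are always positive, Lipschitz, and smooth off $\Sigma$.

Put $N=\frac{2n}{n-2}$, $c_n=\frac{n-2}{4(n-1)}$, $L=-\Delta+c_nR$, and
$$E(u)=\int_M|\nabla u|^2+c_nRu^2,\qquad \mathcal Y(u)=\frac{E(u)}{\|u\|_N^2},\qquad Y(g)=\inf_{H^1\setminus 0}\mathcal Y .$$
Let $S^n_\beta$ be the unit sphere with angle $2\pi\beta$ along a great $S^{n-2}$. Its Yamabe constant is $Y_\beta=\beta^{2/n}Y(S^n)$.

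### Previous results

Bahuaud and Vertman constructed the edge Yamabe flow [BV1], as a step towards the singular Yamabe problem. They proved its convergence for negative scalar curvature [BV2]. For $Y(g)>0$, long-time existence is due to Lye–Vertman [LV] and Carron–Lye–Vertman [CLV]. The latter prove a concentration–compactness alternative, and convergence under additional low-energy or spectral conditions. The obstacle to an analogue of Brendle's theorem [B1, B2] named in [LV] is the lack of a positive mass theorem.

On the elliptic side, Akutagawa–Carron–Mazzeo [ACM] show that a minimizer exists *if* $Y(g)$ is below the local Yamabe constant, which here equals $\min_jY_{\beta_j}$ (Mondello [M1]). Freguglia–Malchiodi [FM] verify this inequality for a class of isolated conical points. Non-existence is known for some isolated orbifold points [V], and for edges of angle at least $4\pi$ [AM]. For edges of angle less than $2\pi$, I know of no earlier general existence theorem, large-energy convergence theorem, or counterexample.

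### New results

A *dual sphere* for $\Sigma_j$ is a map $S^2\to M$ whose intersection number with $\Sigma_j$ is $\pm1$. There is none if $\pi_2(M)=0$, or if $[\Sigma_j]$ is torsion or divisible by an integer $\ge2$. Examples are all links in $S^n$ and all smooth hypersurfaces of degree $\ge2$ in $\mathbb{CP}^m$, $m\ge 2$.

**Theorem A.** Let $g$ be an edge-cone metric. Suppose that some component with the smallest angle $2\pi\beta$ has no dual sphere. Then $Y(g)<Y_\beta$, unless $(M,g)$ is conformal to $S^n_\beta$. In either case $Y(g)$ is attained, so $g$ is conformal to a metric of constant scalar curvature.

**Theorem B.** Suppose that no component has a dual sphere and that $Y(g)>0$. Start the normalized Yamabe flow at any conformal metric with bounded scalar curvature. Then the conformal factor converges, uniformly and in $H^1$, to that of a metric of constant scalar curvature.

**Theorem C.** Let $n\ge3$ and let $\beta$ be small. There is a feasible metric $g$ on $S^2\times S^{n-2}$, with angle $2\pi\beta$ along $\{pt\}\times S^{n-2}$ and with bounded scalar curvature, such that $Y(g)=Y_\beta$ is not attained. Moreover, there is $\delta>0$ such that no Yamabe flow in this conformal class with initial energy $\mathcal Y<Y_\beta+\delta$ converges.

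Edges of higher codimension are not treated here. Theorems A and B use the following result on smooth manifolds.

**Slicing theorem** (Schoen–Yau [SY]). *Let $X^n$ be a closed oriented Riemannian manifold, and let $(F_1,F_2):X\to S^2\times T^{n-2}$ have nonzero degree. Then $X$ contains a closed connected oriented surface $S$ with $\deg F_1|_S\ne0$ and $\int_SR_X\le4\pi\chi(S)$.*

Here $S$ is a component of a minimal 2-slicing. The inequality is [SY, Theorem 2.6] with test function $1$, in the pointwise form recorded in [CS, Theorem 2.2]. For $n\le7$ only smooth minimal hypersurfaces are involved. For $n\ge 8$ it rests on the regularity theory of [SY]; see [BW, BZ] for other treatments of singular minimal hypersurfaces.

## 2. Preliminaries

At points outside $\Sigma$ we set $\beta=1$ and $C_1=\mathbb R^n$, and "admissible" means smooth. On $C_\beta$ let $\rho$ be the distance to the origin, $B_s=\{\rho<s\}$ and $\Gamma=\rho^{2-n}$. Fix a cutoff $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\chi_s=\chi(\rho/s)$.

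### 2.1 Analysis near the edge

An edge-cone metric is uniformly equivalent to a smooth one. So the Sobolev, Rellich and De Giorgi–Nash–Moser theorems hold. The edge has zero capacity. Thus $C_c^\infty(M\setminus\Sigma)$ is dense in $H^1$, and $L^2$ vector fields with integrable divergence have no flux through $\Sigma$.

Admissible tensors have bounded $g_\beta$-covariant derivative, and $R=A(\theta,y)/r+O(1)$. The Sobolev inequality on normal discs gives
$$\int_{r<\delta}u^2/r\le o(1)\|u\|_{H^1}^2\qquad(\delta\to0).\tag{1}$$
The operator $1+\beta^{-2}\partial_\theta^2$ is invertible on $S^1$. Hence a conformal factor $1+rf(\theta,y)$ removes the term $A/r$, and every conformal class contains an edge-cone metric with bounded $R$.

If $u\in H^1$ and $\Delta u\in L^\infty$, then $u$ is Lipschitz, with the usual scale-invariant local estimate. Indeed, separation of variables shows that a harmonic function on $C_\beta$ is an affine function of $y$ up to $O(\rho^{\min(2,1/\beta)})$. Since $g=g_\beta+O(\rho)$ about each edge point, Campanato's iteration bounds the mean of $|\nabla u|^2$ on all balls centred on $\Sigma$. Interior estimates then bound $|\nabla u|$. In particular, nonzero nonnegative $H^1$ solutions of the Yamabe equation, which are bounded by the Brezis–Kato argument, are positive and Lipschitz.

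If $Y(g)>0$, let $G_p>0$ solve $LG_p=(n-2)\beta|S^{n-1}|\,\delta_p$. By the standard theory of divergence-form operators, $G_p$ is comparable to $\operatorname{dist}(p,\cdot)^{2-n}$, and every positive solution of $Lu=0$ on $M\setminus p$ is a multiple of $G_p$. The rescalings of $G_p$ at $p$ converge to $\Gamma$, smoothly off the edge and with locally bounded gradients away from $0$.

### 2.2 The model sphere

Write $J(u)=E(u)-Y_\beta\|u\|_N^2$. Identify functions on $S^n_\beta$ with functions on $S^n$, and put $\Theta(u)=\int_{S^n}|\partial_\theta u|^2/|\partial_\theta|^2$. Then
$$J_{S^n_\beta}(u)=\beta\,\big[J_{S^n}(u)+(\beta^{-2}-1)\Theta(u)\big]\ge0,\tag{2}$$
where $J_{S^n}$ is formed with $Y_1$.

The *bubbles* on $C_\beta$ are
$$U_{a,\varepsilon}=k_n\Big(\frac{\varepsilon}{\varepsilon^2+|x-a|^2}\Big)^{\frac{n-2}2},\qquad k_n=(n(n-2))^{\frac{n-2}4},$$
with $a$ on the edge, or $a$ arbitrary if $\beta=1$. They solve $-\Delta U=U^{N-1}$. Each metric $U^{N-2}g_\beta$ is a fixed multiple of the metric $\hat g$ of $S^n_\beta$.

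The eigenvalues of $-\Delta$ on $S^n_\beta$ are $l(l+n-1)$ with $l\in\mathbb N_0+\beta^{-1}\mathbb N_0$. Those not exceeding $n$ correspond exactly to $U$ and its derivatives in $(a,\varepsilon)$. We call this *nondegeneracy*.

Every nonzero nonnegative finite-energy solution of $-\Delta u=u^{N-1}$ on $C_\beta$ is a bubble (compare [M2]). To see this, regard it as a positive Lipschitz function on $S^n_\beta$, and put $f=u^{-2/(n-2)}$. Bochner's formula with capacity cutoffs gives $\nabla^2f\in L^2$. We can therefore integrate Obata's identity
$$\operatorname{div}\big(f^{1-n}\mathring\nabla^2f(\nabla f)\big)=f^{1-n}|\mathring\nabla^2f|^2,$$
where $\mathring\nabla^2$ is the trace-free Hessian. So $f$ is locally the restriction of an affine function on $\mathbb R^{n+1}$. If $\beta<1$, single-valuedness excludes the two coordinates normal to the edge.

### 2.3 Charts and the energy expansion

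Coordinate changes of the form $r'=A(y)r+O(r^2)$, $\theta'=\theta+B(y)+O(r)$, $y'=C(y)+O(r^2)$, smooth in $(r,\theta,y)$, preserve admissibility. A *chart at $p$* consists of such coordinates centred at $p$, together with a conformal change normalizing the determinant, so that near $p$
$$g=g_\beta e^h,\qquad h\text{ admissible},\qquad \operatorname{tr}h=0,\qquad h=O(\rho).$$
We fix a radial cutoff $\chi_*$ supported in the chart and equal to $1$ near $p$.

In local Euclidean coordinates $R=-\partial_i\partial_jg^{ij}+q_h(\partial h,\partial h)$, where $q_h$ is a quadratic form depending smoothly on $h$. After one integration by parts the energy density is
$$e_h(u)=g^{ij}u_iu_j+c_n\partial_jg^{ij}\,\partial_i(u^2)+c_nq_h(\partial h,\partial h)u^2 .$$

Let $U=U_{a,\varepsilon}$ with $|a|\le\varepsilon$, or let $U=\Gamma$ and $\varepsilon=0$. Put
$$|h|_U^2=U^2\big(|\nabla h|^2+(\varepsilon+\rho)^{-2}|h|^2\big),\qquad\|h\|_U^2=\int|h|_U^2,\qquad[\phi]^2=|\nabla\phi|^2+\rho^{-2}\phi^2 .$$
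If $|h|+\rho|\nabla h|\le\eta\le1$, Taylor's formula gives
$$e_h(U+\phi)=|\nabla(U+\phi)|^2+\ell(h)+\mathfrak q(h,h)+\mathfrak b(h,\phi)+O(\eta)\big(|h|_U^2+[\phi]^2\big).\tag{3}$$
Here $\ell$ is linear, and $\mathfrak q,\mathfrak b$ are bilinear with $|\mathfrak q(h,h')|\le C|h|_U|h'|_U$ and $|\mathfrak b(h,\phi)|\le C|h|_U[\phi]$.

The tensor $c_n\nabla^2(U^2)-dU\otimes dU$ is pure trace. Hence $\int\ell(h)=0$ for compactly supported $h$, vanishing near $0$ if $U=\Gamma$. So if $h-h'$ is of this kind and is supported in a set $A$ on which both tensors satisfy the bound $\eta$, then
$$|E_h(U+\phi)-E_{h'}(U+\phi)|\le C\|h-h'\|_U\,\mathcal M+C\eta\mathcal M^2,\tag{4}$$
where $\mathcal M^2=\int_A|h|_U^2+|h'|_U^2+[\phi]^2$.

## 3. A positive mass theorem at the edge

Let $Y(g)>0$ and $d=\lfloor\frac{n-2}2\rfloor$. Suppose that a chart at $p$ has $h=O(\rho^{d+1})$, so that $\int_{B_s}|h|_\Gamma^2=O(s)$.

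Let $g_s$ be obtained from $g$ by replacing $h$ with $(1-\chi_s)h$. For $G=\chi_*\Gamma+\psi$ with $\psi\in C_c^\infty(M\setminus(\Sigma\cup p))$, and for small $t$, set
$$\mathcal E_s(G)=\int_{M\setminus B_t}\big(|\nabla G|_{g_s}^2+c_nR_{g_s}G^2\big)-\int_{C_\beta\setminus B_t}|\nabla\Gamma|^2=\int_{M\setminus p}G\,L_{g_s}G.\tag{5}$$
This is $E_{g_s}(\psi)$ plus a continuous affine function of $\psi$, so it extends to $\psi\in H^1(M)$. By (4) and Hardy's inequality, $\mathcal E_s$ converges as $s\to0$ to a functional $\mathcal E$, uniformly on bounded sets. Define the *mass* by
$$m=-\min\mathcal E=-\lim_{s\to0}\min\mathcal E_s .$$

The minimizer solves $LG=0$ off $p$ and differs from $G_p$ by $o(\Gamma)$, so it equals $G_p$. If $h=0$ near $p$, then $G_p=\Gamma+A+O(\rho)$. Substituting $G=G_p+w$ in (5) then gives
$$m=(n-2)\beta|S^{n-1}|A.\tag{6}$$

**Theorem 3.1.** If $p\notin\Sigma$, then $m>0$. If $p\in\Sigma_j$ and $\Sigma_j$ has no dual sphere, then $m>0$ unless $(M,g)$ is conformal to $S^n_{\beta_j}$.

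*Proof.* We first prove $m\ge0$. By approximation we may assume $h=0$ near $p$. Suppose $A<0$.

**Step 1: compactification** (after Lohkamp [Lo]). Choose an admissible conformal metric on $M\setminus p$ equal to $\Gamma^{N-2}g_\beta$ near $p$. By inversion, its end is an exterior region in $C_\beta$. The Green function becomes a positive solution $w_0$ of $Lw_0=0$, with $w_0=1+(A+o(1))|x|^{2-n}$ on the end.

Choose a large $R_0$ and $\tau>0$ with $w_0<1-\tau$ on $\{|x|=R_0\}$. Replace $w_0$ by $\min(w_0,1-\tau)$ on $\{|x|\ge R_0\}$. This gives a positive supersolution $w$ which is not a solution and is constant outside a compact set.

Outside that set, make $y$ periodic. For large $r$, close the two-dimensional cone with a smooth rotationally symmetric cap of curvature $K\ge0$. The cap has total curvature $2\pi(1+\beta)$. We obtain an edge-cone metric on
$$X=M\#(S^2\times T^{n-2}).$$
If $p\in\Sigma_j$, this component has become $\Sigma'=\Sigma_j\#T^{n-2}$.

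Let $\Omega_\infty$ be the closed form $K\,dA$ on $\text{cap}\times T^{n-2}$, extended by zero. There $R=2|\Omega_\infty|$, where $|\cdot|$ denotes the comass. So $w$ is a supersolution, and not a solution, of $L-2c_n|\Omega_\infty|$. This operator therefore has positive first eigenvalue.

**Step 2: smoothing.** We smooth the edge as in [LM], but keep track of the curvature it carries. After a conformal change, the metric near an edge component is
$$dr^2+\beta^2r^2\alpha^2+g_\Sigma+k.$$
Here $\alpha$ is a connection form on the normal circle bundle, and $k$ is admissible and vanishes at $r=0$. Let $a=a(r/\delta)$ decrease from $1/\beta$ near $r=0$ to $1$ for $r\ge\delta$. Use the smooth metric
$$a^{-2}dr^2+\beta^2r^2\alpha^2+g_\Sigma+(1-\chi(r/\delta))k .$$

The closed form $\Omega=d(\beta(1-a)\alpha)$ is smooth and restricts to the curvature form on each normal disc. It represents $2\pi(1-\beta)$ times the Thom class. O'Neill's formula gives $R=2|\Omega|+O(1)$ for $r\le\delta$. For $\delta\le r\le2\delta$ we have $R=O(1/\delta)$.

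Smooth every component in this way. From now on $\Omega$ denotes the form belonging to $\Sigma'$, or $0$ if $p\notin\Sigma$.

For small $\delta$, the operator $L-2c_n(|\Omega|+|\Omega_\infty|)$ is positive. Otherwise, take $L^2$-normalized functions on which its quadratic form is nonpositive. They are bounded in $H^1$, by (1) and the uniform equivalence of the metrics. By (1) and lower semicontinuity, a weak limit as $\delta\to0$ contradicts Step 1.

The comass of a 2-form has the same conformal weight as $R$. Approximate the potential by a smooth one and change the metric conformally by the first eigenfunction. This yields a smooth metric on $X$ with
$$R>2|\Omega|+2|\Omega_\infty| .$$

**Step 3: the dual sphere.** Apply the slicing theorem to the collapsing map $X\to S^2\times T^{n-2}$. Let $l\ne0$ be the degree of $S\to S^2$. Let $l'=S\cdot\Sigma'$, or $l'=0$ if $p\notin\Sigma$. Then
$$2\pi(1+\beta)|l|+2\pi(1-\beta)|l'|<\tfrac12\int_SR\le2\pi\chi(S).$$
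For $\beta=1$ this is impossible. For $\beta<1$ it forces $S$ to be a sphere with $|l|=1$ and $l'=0$. Since $[\Sigma']=[\Sigma_j]+[T^{n-2}]$, the image of $S$ under the collapse $X\to M$ is a dual sphere for $\Sigma_j$. This contradiction proves $m\ge0$.

**Step 4: rigidity.** Suppose $m=0$. For $k$ compactly supported in $M\setminus(\Sigma\cup p)$ and small $t$, the metrics $g+tk$ have nonnegative mass. That mass equals $-c_n\int R\,dV+O(t^2)$, where the integral is computed for $G_p^{N-2}(g+tk)$. Hence $\tilde g=G_p^{N-2}g$ is Ricci-flat off $\Sigma$.

Choose $q\neq p$, in $\Sigma_j$ if $p\in\Sigma_j$ and outside $\Sigma$ otherwise. Define $b$ by
$$b^{2-n}=\frac{G_q}{G_p(q)\,G_p}.$$
Work in the metric $\tilde g$. The function $b^{2-n}$ is harmonic off $q$, and $|\nabla b|$ is bounded. By §2.1 and $G_p(q)=G_q(p)$, the mean of $\big||\nabla b|-1\big|$ over $\{t<b<2t\}$ tends to $0$ both as $t\to0$ and as $t\to\infty$.

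For $w=(|\nabla b|^2-1)b^{2-n}$, Colding's form of the Bochner formula [Co] reads
$$\Delta w=\tfrac12b^{-n}|\mathring\nabla^2b^2|^2 .$$
Since $w$ is locally bounded and subharmonic, this identity holds weakly across $\Sigma$. Test it with $\zeta=\chi(tb)(1-\chi(b/t))$. We have $\Delta\zeta=O(b^{-2})$, supported on two annuli, so $\int w\Delta\zeta\to0$ as $t\to0$. Therefore $\nabla^2b^2=2|\nabla b|^2\tilde g$. Ricci-flatness makes $|\nabla b|$ constant, hence equal to $1$.

The field $V=b\nabla b$ now satisfies $\nabla V=\mathrm{Id}$. Near an edge point other than $p$, it thus has bounded covariant derivative for the model metric. The model holonomy around the edge is a nontrivial rotation, so the normal part of $V$ is $O(r)$. Consequently the flow of $V$ never reaches $\Sigma$. Since $Vb=b$, it is complete.

This flow consists of homotheties fixing $q$. So $(M\setminus p,\tilde g)$ is isometric to its tangent cone $C_\beta$ at $q$, with $b=\rho$. For $\beta=1$ this is impossible, because points of $\Sigma$ have volume density less than one. For $\beta<1$, the metric $4(1+b^2)^{-2}\tilde g$ is that of $S^n_\beta$. Its conformal factor is a bounded solution of the Yamabe equation, hence Lipschitz. ∎

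The role of the dual sphere has a physical analogue: a cosmic string can lower its energy by breaking into two black holes joined by a wormhole [EHKT].

## 4. Stability of the singular sphere

Let $U$ be a bubble. Let $Q(h,\phi)$ be the quadratic part of $J$ at the metric $g_\beta e^h$ and the function $U+\phi$. Put $\varphi=\phi/U$, with mean $\bar\varphi$ on $S^n_\beta$. By conformal invariance and the second variation formula for total scalar curvature, $Q$ is a fixed positive multiple of
$$\int_{S^n_\beta}|\nabla\varphi|^2-n(\varphi-\bar\varphi)^2-2c_n\langle d\varphi,\operatorname{div}h\rangle-\frac{c_n}4\big(|\nabla h|^2+2|h|^2-2|\operatorname{div}h|^2\big).\tag{7}$$

Adding a constant or a first eigenfunction to $\varphi$ does not change (7). By nondegeneracy, $q(h)=\min_\phi Q(h,\phi)$ is attained at a unique $\phi$ orthogonal to these directions, and $\|\nabla\phi\|_2\le C\|h\|_U$.

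Let $\mathcal DV$ be the trace-free part of $\mathcal L_Vg$. As an endomorphism it is conformally invariant. For $\beta<1$, a tensor has *mode $k$* if its frame coefficients depend on $\theta$ through the factor $e^{ik\theta}$. We extend $Q$ as a Hermitian form. Different modes are then $Q$-orthogonal.

**Lemma 4.1.** Let $n\ge4$, and let $\varrho$ be the distance in $S^n_\beta$ to the point at infinity of $C_\beta$. Let $h\in H^1$ be trace-free, and of a fixed mode $k$ if $\beta<1$. Then, for some $c=c(n,\beta,k)>0$,
$$q(h)\le-c\inf_V\int_{S^n_\beta}\varrho^{-2}|h-\mathcal DV|^2,$$
where $V$ runs over smooth vector fields on the regular part.

*Proof.* By Hardy's inequality both sides are continuous in $H^1$. So it suffices to treat a dense set of $h$.

We seek a splitting $h=\kappa+\mathcal DV$ with $\kappa$ trace-free and divergence-free (TT). Given one, choose $\varphi=\frac{n-2}{2n}\operatorname{div}V$. The variation of the metric is then $h+(N-2)\varphi\hat g=\kappa+\mathcal L_V\hat g$. The linearized Einstein operator kills Lie derivatives. On TT tensors it equals $\frac12P$, where $P=\nabla^*\nabla+2$, and $P\kappa$ is again TT. Provided we can integrate by parts, (7) becomes
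$$-\frac{c_n}4\int\langle P\kappa,\kappa+\mathcal L_V\hat g\rangle=-\frac{c_n}4\int\langle P\kappa,\kappa\rangle.\tag{8}$$

For $\beta=1$ the splitting is classical, and Hardy's inequality finishes the proof. Tensors of mode $0$ are rotation-invariant tensors on the round sphere, so that case follows too.

Now let $k>0$, so that $\omega=k/\beta>1$. Negative modes follow by conjugation. The difficulty is that $\kappa\notin H^1$ in general when $\omega<2$.

*The splitting.* Locally $S^n_\beta$ is the unit sphere in $\mathbb C\times\mathbb R^{n-1}$, with coordinates $(z,x)$ and $z=|z|e^{i\beta\theta}$. Call a covariant $j$-tensor *special* if it is the restriction of $z^{\omega-j}T$, where $T$ has polynomial coefficients and weight $j$ under rotation of $z$. Special tensors have mode $k$ and are $O(|z|^{\omega-j})$. They are preserved by $\nabla$, by contraction, and by tensoring with $\hat g$. For a special 1-form and a special 2-tensor, integration by parts is valid, because the boundary term is $O(|z|^{2\omega-2})$.

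By the Weierstrass theorem we may assume that $h$ is special with $T$ divisible by $|z|^4$. On 1-forms, $\operatorname{div}\mathcal D$ is a linear combination of $d\delta$, $\delta d$ and the identity. It does not raise polynomial degree, so it preserves the finite-dimensional spaces of special 1-forms of bounded degree.

It is also injective there. An element of the kernel is conformal Killing, by integration by parts, and conformal Killing fields have rotation weights $0,\pm1$, not $\omega$. So $\operatorname{div}\mathcal DV=\operatorname{div}h$ has a special solution $V$. Then $\kappa$ and $P\kappa$ are special and $\nabla^l\varphi=O(|z|^{\omega-l})$. This justifies (8).

*Positivity.* Extend $\kappa$ by zero in the direction normal to the sphere, and expand it in $dz,d\bar z,dx^i$. For TT tensors, $P$ acts on these components as the scalar operator $-\Delta$. Each component has the form $z^\mu p(x)$, with $p$ a polynomial and $\mu\in\{\omega-2,\dots,\omega+2\}$. Since $\mu>-1$,
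$$\int\overline{z^\mu p}\,(-\Delta)(z^\mu p)=\int|z|^{2\mu}\big(|\nabla p|^2+\mu(\mu+n-1)|p|^2\big).\tag{9}$$
On $z^\mu\mathbb C[x]$ the operator $-\Delta$ is symmetric and triangular with respect to degree. Its eigenvalues are $(\mu+l)(\mu+l+n-1)$ for $l\ge0$.

Only the coefficient of $dz^2$ has $\mu=\omega-2$. That coefficient has no $l=0$ part, because $\kappa$ is orthogonal to
$$\nabla^2z^\omega=\omega(\omega-1)z^{\omega-2}dz^2-\omega z^\omega\hat g.$$
So all eigenvalues that occur are at least $(\omega-1)(\omega+n-2)>0$. By (9), $\int\langle P\kappa,\kappa\rangle$ therefore controls $\int|z|^{2\mu}(|\nabla p|^2+|p|^2)$ for each component. The radial Hardy inequality with weight $|z|^{2\mu}$ holds because $n+2\mu>2$. It gives $\int\varrho^{-2}|\kappa|^2\le C\int\langle P\kappa,\kappa\rangle$. ∎

A tensor on $C_\beta$ has *degree $j$* if its frame coefficients are homogeneous polynomials of degree $j$ in $(r,y)$, depending smoothly on $\theta$. For $\beta=1$ we use ordinary polynomials. A vector field is *admissible* if its frame coefficients are smooth and it equals $a(y)r\partial_r+b(y)\partial_\theta+c^i(y)\partial_{y^i}$ up to $O(r^2)$. Such fields generate coordinate changes as in §2.3.

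**Lemma 4.2.** For $1\le j\le d$ there are linear spaces $\mathcal N_j$ of trace-free admissible tensors of degree $j$ with the following properties.

(a) Every trace-free admissible $H$ of degree $j$ equals $H'+\mathcal DV$, with $H'\in\mathcal N_j$ and $V$ admissible of degree $j+1$. The map $H\mapsto V$ is linear and continuous in $C^\infty$.

(b) There is $c=c(n,\beta)>0$ such that, for $H\in\bigoplus_j\mathcal N_j$ and $U=U_{a,\varepsilon}$ with $|a|\le\varepsilon\le\sigma$,
$$q(\chi_\sigma H)\le-c\|\chi_\sigma H\|_U^2 .$$

*Proof.* For $n=3$ we have $d=0$, so let $n\ge4$. We work mode by mode. Put $A_t=\{t/2<\rho<t,\ r>t/4\}$, where $t$ runs over the numbers $2^{-i}\sigma\ge\varepsilon$, $i\ge0$. In a nonzero mode, admissibility means that the coefficients are divisible by $r$.

**High modes.** For $|k|>K$, define $\mathcal N_j$ by the condition $H(\partial_\theta,\cdot)=0$. Take $V=rv$, with $v$ of degree $j$ and divisible by $r$. Let $e_\theta$ be the unit angular vector. The components of $\mathcal DV(e_\theta,\cdot)$ are $i\omega v_r$, $i\omega v_{y^l}$ and $i\omega(2-\frac2n)v_\theta$, plus terms independent of $k$. For large $K$ this linear map is invertible, with uniformly bounded inverse. This proves (a) in these modes.

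For (b) let $h=\chi_\sigma H$. Measured in $g_\beta$, the derivatives appearing in (7) satisfy
$$|\hat\nabla h|\ge(|\omega|-C)|h|/r,\qquad|\widehat{\operatorname{div}}\,h|\le C(|\partial_{r,y}h|+|h|/r).$$
The coefficients of $H$ lie in a fixed finite-dimensional space of polynomials. Equivalence of norms at each scale $t$ gives $\int U^2|\partial_{r,y}h|^2\le C\int U^2|h|^2/r^2$. Hence, for large $K$,
$$Q(h,0)\le-c\,\omega^2\int U^2|h|^2/r^2\le-c'\|h\|_U^2 .$$

**Low modes, and $\beta=1$.** These spaces are finite-dimensional. Let $W$ be the linearized Weyl tensor, and choose $\mathcal N_j$ complementary to $\ker W$.

Then $\inf_V\|H-\mathcal DV\|_{L^2(A_1)}$ is a norm on this part of $\bigoplus\mathcal N_j$. Indeed, if it vanishes, then $W(H)=0$ on $A_1$. By analyticity in $(r,y)$, this holds everywhere and in each degree. By scaling,
$$\int_{B_{2t}}\big(t^2|\nabla H|^2+|H|^2\big)\le C\inf_V\int_{A_t}|H-\mathcal DV|^2 .$$
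On $A_t$ the measure $\varrho^{-2}dV_{\hat g}$ is comparable to $U^2t^{-2}dx$. Summing over $t$ and applying Lemma 4.1 gives (b).

For (a) we must show that $W(H)=0$ implies $H=\mathcal DV$ with $V$ admissible of degree $j+1$. On the universal cover of the regular part, $H=\mathcal DV$ for some $V$, by the linearized Weyl–Schouten theorem [GG]. The field $V$ is unique modulo the space $\mathfrak c$ of conformal Killing fields. For $\beta=1$, take its Taylor term of degree $j+1$. For $\beta<1$, note that on $\mathfrak c$ the operator $\mathcal L_{\partial_\theta}$ has eigenvalues $0,\pm i\beta$, and $\mathcal L_{\rho\partial_\rho}$ has eigenvalues $0,\pm1$.

*Case $k\ne0$.* There is a unique solution $V$ of mode $k$. By uniqueness it is homogeneous, and $\partial_y^\alpha V=0$ for $|\alpha|=j$, since $\partial_y^\alpha H=0$. So its coefficients are polynomials divisible by $r^2$.

*Case $k=0$, $j\ge2$.* There is a unique solution homogeneous of degree $j+1$, and by uniqueness it is rotation-invariant. It is polynomial in $y$, because $\partial_y^\alpha V\in\mathfrak c$ for $|\alpha|=j+1$. So it is a Laurent polynomial in $r$, with lowest term $r^lv(y)$.

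The coefficients of $r^{l-1}$ in $H_{\theta\theta}-H_{ii}$, $H_{r\theta}$ and $H_{ri}$ are $2v_r$, $(l-1)v_\theta$ and $lv_i$. They vanish if $l\le0$. Hence $V$ is polynomial and $V_r=V_\theta=0$ at $r=0$. Finally, $H_{ri}=0$ at $r=0$ gives $\partial_rV_i=0$ there. So $V$ is admissible.

*Case $k=0$, $j=1$.* The fields $y^iy^l\partial_{y^m}$, $r^2\partial_{y^i}$, $r^2\partial_r$, $r\partial_\theta$ and $y^i\partial_\theta$ are admissible. Modulo multiples of $g_\beta$, they reduce $H$ to $r\,C_{il}\,dy^idy^l$ with $C$ constant. Up to symmetries, the only nonzero components of its linearized curvature are $R_{\theta i\theta l}=-C_{il}/2r$. For orthonormal $e_1,e_2$ tangent to the edge, $W=0$ gives the relation
$$K(e_\theta,e_1)+K(e_r,e_2)=K(e_\theta,e_r)+K(e_1,e_2)$$
between linearized sectional curvatures. So $C=0$. ∎

Pulling back by the time-one flow of $-V$ and renormalizing the determinant changes $h$ by $-\mathcal DV+O(\rho^{j+1})$. By induction on $j$, every point has a *normal chart*, in which
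$$h=H+O(\rho^{d+1}),\qquad H\in\textstyle\bigoplus_{j\le d}\mathcal N_j .$$
The construction is continuous in the $C^\infty$ topology of the initial coordinates and metric.

## 5. Test functions and the proof of Theorem A

A *concentration sequence* is a sequence $(p_\nu,\varepsilon_\nu)$ with $\varepsilon_\nu\to0$, of one of two types:

- all $p_\nu$ lie in one $\Sigma_j$, and we put $\beta=\beta_j$;
- $\varepsilon_\nu/\operatorname{dist}(p_\nu,\Sigma)\to0$, and we put $\beta=1$.

For $f\in\dot H^1(C_\beta)$, let $T_\nu f$ be $\varepsilon_\nu^{-(n-2)/2}f(x/\varepsilon_\nu)$, cut off in a chart at $p_\nu$. In the second type the chart has radius comparable to $\operatorname{dist}(p_\nu,\Sigma)$. Passing to a normal chart changes $T_\nu f$ by $o(1)$ in $H^1$. Let $\Xi=\{(a,\tau):|a|\le\frac12\le\tau\le2\}$, a compact set of bubble parameters.

**Proposition 5.1.** Let $Y(g)>0$, and consider a concentration sequence. If $p_\nu\in\Sigma_j$, assume that $\Sigma_j$ has no dual sphere and that $M$ is not conformal to $S^n_\beta$. Along a subsequence, there are continuous maps $\Xi\ni\xi\mapsto v_{\nu,\xi}\in H^1(M)$ with
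$$\mathcal Y(v_{\nu,\xi})<Y_\beta,\qquad\sup_\xi\|v_{\nu,\xi}-T_\nu U_\xi\|_{H^1}\to0 .$$

*Proof.* The construction is modelled on [B2]. Suppose first that $p_\nu\to p$, with either $p_\nu\in\Sigma$ or $p\notin\Sigma$. Take normal charts at $p_\nu$ converging to one at $p$. Their jets satisfy $H=H_\nu\to H_\infty$.

For $\xi=(a,\tau)$, put $U=U_{\varepsilon_\nu a,\varepsilon_\nu\tau}$ and $\lambda=k_n(\varepsilon_\nu\tau)^{(n-2)/2}$. Then $U/\lambda\to\Gamma$ away from $0$. Fix $G=\chi_*\Gamma+\psi$ as in (5); the quantity $\mathcal E_s(G)$ is defined in any chart. Fix a small $s$ such that $G=\Gamma$ on $B_{3s}$, and set
$$\sigma=s^2,\qquad X=\|\chi_\sigma H\|_U,\qquad h'=\chi_\sigma H+(1-\chi_s)h .$$
Below, $c$ and $C$ are independent of $s$ and $G$, and $o(1)$ refers to $\nu\to\infty$, uniformly in $\xi$. Note that $X=o(1)$.

Let $\phi$ be the normalized minimizer of $Q(\chi_\sigma H,\cdot)$. It is continuous in $\xi$, and $\|\nabla\phi\|_2\le CX$. Let $\zeta$ be a logarithmic cutoff, equal to $1$ on $B_{2\sigma}$ and to $0$ outside $B_s$. Hardy's inequality and Lemma 4.2 give
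$$Q(\chi_\sigma H,\zeta\phi)\le\big(-c+C|\log s|^{-1}+o(1)\big)X^2 .$$
Define
$$v=\chi_*U+\zeta\phi+\lambda\psi .$$

First use the metric defined by $h'$. Compare $v$ with the function $U+\zeta\phi$ on $(C_\beta,g_\beta e^{\chi_\sigma H})$. The two configurations agree on $B_s$. By (5), their energies differ by $\lambda^2(\mathcal E_s(G)+o(1))$. The integrals of their $N$-th powers differ by $o(\lambda^2)$. For small $s$, (3) therefore gives
$$J_{h'}(v)\le-cX^2+\lambda^2(\mathcal E_s(G)+o(1)).$$

Next, $h-h'=\chi_s(h-H)+(\chi_s-\chi_\sigma)H$. Put $Z^2=\lambda^2(s+C_s|H|^2)$, where $|H|$ is the $C^1(S^1)$ norm of the coefficients. Then $\|h-h'\|_U\le CZ$, and (4) applies on $B_{2s}$ with $\mathcal M\le C(X+Z)$ and $\eta=Cs$. The two volume forms agree. By Young's inequality,
$$J_h(v)\le-cX^2+\lambda^2\big(\mathcal E_s(G)+Cs+C_s|H_\nu|^2+o(1)\big).\tag{10}$$

If $H_\infty\ne0$, then $\|\chi_\sigma H_\infty\|_\Gamma=\infty$, because $2d\le n-2$. By Fatou's lemma $X/\lambda\to\infty$, so (10) is negative.

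If $H_\infty=0$, Theorem 3.1 applies at $p$. By density, choose $G$ with $\mathcal E(G)<0$, and then $s$ with $\mathcal E_s(G)+Cs<0$. Again (10) is negative for large $\nu$.

It remains to treat $0<t_\nu=\operatorname{dist}(p_\nu,\Sigma)\to0$. The rescaled spaces $(M,t_\nu^{-2}g,p_\nu)$ converge, smoothly off the edge, to some $C_{\beta_j}$ with a regular base point $p$. The regular parts of $C_{\beta_j}$ and $S^n_{\beta_j}$ are conformal, and $G$ is supported away from the edge. So the same proof applies, using Theorem 3.1 at the regular point $p$ of $S^n_{\beta_j}$. ∎

*Proof of Theorem A.* If $M$ is conformal to $S^n_\beta$, then (2) gives a minimizer. Otherwise $Y(g)<Y_\beta$. This is trivial if $Y(g)\le0$, and follows from Proposition 5.1 with constant $p_\nu$ if $Y(g)>0$. By (2), $Y_\beta$ is the local Yamabe constant. The criterion of [ACM], applied to a representative with bounded $R$, gives a minimizer. It is positive and Lipschitz by §2.1. ∎

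## 6. Convergence of the flow

Assume the hypotheses of Theorem B, and choose $g$ with bounded $R$. Use $E$ as the scalar product on $H^1$, with norm $\|\cdot\|$, and put
$$I(u)=\tfrac12E(u)-\tfrac1N\int|u|^N .$$

**Proposition 6.1.** Let $u_\nu\ge0$ satisfy $I(u_\nu)\to I_\infty$ and $e_\nu=\|I'(u_\nu)\|\to0$. Then, for some $\gamma>0$ and along a subsequence,
$$I(u_\nu)-I_\infty\le Ce_\nu^{1+\gamma}.$$

The scheme of the proof is Brendle's [B1]. The difference is that we superpose bubbles by adding their squares. This removes the need for interaction estimates and for pointwise control of the test functions.

*Proof.* **Step 1: decomposition.** We use Struwe's decomposition [St]; see [CLV, Appendix A] for stratified spaces. Here the rescaled limits of $M$ are $\mathbb R^n$ and the cones $C_{\beta_j}$, and the nonnegative profiles were classified in §2.2. So, along a subsequence and with $U=U_{0,1}$,
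$$u_\nu=u_0+\sum_{i=1}^mT_{i,\nu}U+o(1)\ \text{ in }H^1,\qquad I_\infty=I(u_0)+\frac1n\sum_iY_{\beta(i)}^{n/2}.$$
The function $u_0$ is zero or a positive critical point. The $T_{i,\nu}$ come from concentration sequences that are separated:
$$\frac{\varepsilon_i}{\varepsilon_j}+\frac{\varepsilon_j}{\varepsilon_i}+\frac{\operatorname{dist}(p_i,p_j)^2}{\varepsilon_i\varepsilon_j}\to\infty\qquad(i\ne j).$$

Proposition 5.1 gives families $v_{i,\xi}$ with $\mathcal Y(v_{i,\xi})\le Y_{\beta(i)}$. If $M$ is conformal to $S^n_\beta$, we may assume $M=S^n_\beta$ and use exact solutions for the edge bubbles.

Suppose $u_0>0$. Let $Z_0$ be the span of the solutions of $L\psi=\mu u_0^{N-2}\psi$ with $\mu\le N-1$. Apply the analytic implicit function theorem in $\{u\in H^1:Lu\in L^\infty\}$. For small $z\in Z_0$ it gives positive Lipschitz functions $b_z$, analytic in $z$, such that
$$b_0=u_0,\qquad b_z-u_0-z\perp Z_0,\qquad I'(b_z)|_{Z_0^\perp}=0 .$$
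The function $F(z)=I(b_z)$ is analytic. By the Łojasiewicz inequality, for some $\gamma\in(0,1]$,
$$|F(z)-F(0)|\le C|\nabla F(z)|^{1+\gamma}.\tag{11}$$
If $u_0=0$, put $Z_0=0$, $b=0$ and $F=0$.

**Step 2: comparison functions.** For $\alpha_i$ near $1$ define
$$B=\Big(\sum_i\alpha_i^2v_{i,\xi_i}^2\Big)^{1/2},\qquad v=(b_z^2+B^2)^{1/2}.$$
For any $f=(\sum f_i^2)^{1/2}$ we have $|\nabla f|^2\le\sum|\nabla f_i|^2$ and $f^N\ge\sum|f_i|^N$. Hence $E(f)\le\sum E(f_i)$ and $I(f)\le\sum I(f_i)$. Also $I(\alpha f)\le\frac1n\mathcal Y(f)^{n/2}$ for all $\alpha$. Therefore
$$D:=I(b_z)+I(B)-I(v)\ge0,\qquad I(v)\le I_\infty+F(z)-F(0)-D.\tag{12}$$

Let $S=b_z+\sum\alpha_iT_{i,\nu}U_{\xi_i}$. By separation, $v-S\to0$ in $L^N$, uniformly in the parameters. So $v-S$ tends weakly to zero at every scale, and $\langle v-S,S\rangle\to0$. Since $E(v)\le E(S)+o(1)$, we conclude that $v-S\to0$ in $H^1$.

Let $Z_i$ be the span of $U$ and its parameter derivatives on $C_{\beta(i)}$. Pair $v-u_\nu$ with bases of $Z_0$ and of the spaces $T_{i,\nu}Z_i$. The resulting continuous map of $(z,\alpha,\xi)$ converges uniformly to
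$$\big(z,\ (\operatorname{proj}_{Z_i}(\alpha_iU_{\xi_i}-U))_i\big).$$
This limit is a local diffeomorphism at the point $z=0$, $\alpha_i=1$, $\xi_i=(0,1)$. By degree theory there are parameters converging to this point for which
$$w=u_\nu-v\ \perp\ Z_0,\ T_{1,\nu}Z_1,\dots,T_{m,\nu}Z_m .$$
Fix these parameters. Then $\|w\|\to0$, and $D\to0$ by (12).

**Step 3: coercivity.** If $w\neq0$, let $\hat w=w/\|w\|$. Let $w_0$ be its weak limit and $w_i$ its rescaled weak limits. Then $w_i\perp Z_i$ and $E(w_0)+\sum\|\nabla w_i\|_2^2\le1$. Moreover
$$\int u_\nu^{N-2}\hat w^2\to\int u_0^{N-2}w_0^2+\sum_i\int U^{N-2}w_i^2 .$$
By nondegeneracy and the choice of $Z_0$, this limit is less than $1/(N-1)$. So $I''(w,w)\ge c\|w\|^2$ along the segment from $u_\nu$ to $v$. Taylor expansion at $u_\nu$, Young's inequality and (12) give
$$I(u_\nu)-I_\infty\le F(z)-F(0)-D-c\|w\|^2+Ce_\nu^2.\tag{13}$$
If $u_0=0$ we are done. Otherwise, by (11) and (13), it suffices to prove
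$$|\nabla F(z)|\le C\big(e_\nu+D+\|w\|^2\big).\tag{14}$$

**Step 4: proof of (14).** Write $b=b_z=v\cos\vartheta$ and $B=v\sin\vartheta$. Since $b$ is bounded above and below,
$$D=\frac12\int v^2|\nabla\vartheta|^2+\frac1N\int(v^N-b^N-B^N)\ \simeq\ \int v^2|\nabla\vartheta|^2+v^{N-2}\vartheta^2.\tag{15}$$

Let a dot denote a unit directional derivative in $z$, with $B$ fixed. The function $\psi=\dot b$ is uniformly Lipschitz, and
$$\dot v=\psi\cos\vartheta,\qquad\dot\vartheta=-\frac\psi b\sin\vartheta\cos\vartheta .$$
As $\cos\vartheta=b/v$, we get $|\nabla\dot\vartheta|\le C(|\nabla\vartheta|+\vartheta/v)$. The derivative of $v^N-b^N$ is $N(v^{N-2}-b^{N-2})b\psi=O(v^{N-2}\vartheta^2)$. Hence $|\dot D|\le CD$, and
$$\dot F=I'(v)\dot v+O(D).$$

Since $|\dot v|\le Cv$, we have the pointwise bound
$$\big|u_\nu^{N-1}-v^{N-1}-(N-1)v^{N-2}w\big|\,|\dot v|\le C(v^{N-2}w^2+|w|^N).$$
Therefore
$$I'(v)\dot v=I'(u_\nu)\dot v-I''(v)(w,\dot v)+O(\|w\|^2).$$

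Differentiating $I'(b_z)w=0$ with $w$ fixed gives $I''(b)(w,\psi)=0$. So
$$I''(v)(w,\dot v)=\langle w,(\cos\vartheta-1)\psi\rangle-(N-1)\int v^{N-2}(\cos\vartheta-\cos^{N-2}\vartheta)\,\psi w .$$
By (15) and the Cauchy–Schwarz inequality, both terms are $O(\sqrt D\,\|w\|)$. Since $\dot v$ is bounded in $H^1$, (14) follows. ∎

*Proof of Theorem B.* Write $g(t)=u^{N-2}g$, with volume one. By [CLV, §§1–3], the flow $\partial_tg=-(R-\bar R)g$ exists for all time, and $R$ stays bounded below. The energy $y=E(u)$ decreases to some $y_\infty>0$, with
$$y'=-c\,\delta^2,\qquad \delta=\|R-\bar R\|_{L^2(g(t))}.$$

The function $\tilde u=y^{1/(N-2)}u$ satisfies $I(\tilde u)=y^{n/2}/n$ and $\|I'(\tilde u)\|\le C\delta$. Put $f=y^{n/2}-y_\infty^{n/2}$. Then $f\le\delta^{1+\gamma}$ for some $\gamma>0$ and all large $t$. Otherwise there would be times $t_\nu\to\infty$ with $\delta^{1+1/\nu}<f\to0$, contradicting Proposition 6.1.

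So $-\frac d{dt}f^{\gamma/(1+\gamma)}\ge c\delta$ while $f>0$, and hence $\int^\infty\delta\,dt<\infty$. Since $\|\partial_tu^{N/2}\|_2=\frac n4\delta$, the function $u(t)$ converges in $L^N$ to some $u_\infty$. Taking times with $\delta\to0$ shows that $Lu_\infty=y_\infty u_\infty^{N-1}$. Thus $E(u(t))\to E(u_\infty)$, and the convergence holds in $H^1$.

For uniform convergence, multiply the equation $\partial_tu^{N-1}=c(-Lu+yu^{N-1})$ by $u^2$. This gives
$$\frac d{dt}\int u^{N+1}\le-c\|u^{3/2}\|_N^2+C\int(u^{N-2}+1)u^3 .$$
The family $u(t)^N$ is uniformly integrable, so the last term can be absorbed up to a constant. Hence $u$ is bounded in $L^{N+1}$.

Parabolic Moser iteration improves an exponent $p$ to $(1+\frac2n)p-(N-2)$. Starting from $p=N+1$ these exponents grow geometrically, so $u$ is bounded. The lower bound on $R$ now gives $-\Delta u+Cu\ge0$, and the weak Harnack inequality gives $u\ge c$. The equation is then uniformly parabolic. Nash's Hölder estimate yields uniform convergence. ∎

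## 7. Proof of Theorem C

The complement in $S^n_\beta$ of the circle dual to the edge is conformal to
$$dr^2+\beta^2\sinh^2\!r\,d\theta^2+g_{S^{n-2}},\tag{16}$$
with a conformal factor independent of $\beta$. Let $\sinh r_0=1$ and $\mathcal A=\{r_0/2\le r\le r_0\}$. In Steps 1 and 2, constants are independent of $\beta\le\frac12$.

**Step 1: a remainder term.** If $u$ vanishes for $r\ge r_0$, then for the metric (16)
$$J(u)\ge c\|u\|_{H^1(\mathcal A)}^2.\tag{17}$$

By (2), it suffices to prove $J(u)+\Theta(u)\ge c\|u\|^2_{H^1(\mathcal A)}$ on the round sphere. Suppose that $\|u_i\|_{H^1}=1$ and that the left side is $o(\|u_i\|^2_{H^1(\mathcal A)})$. The Bianchi–Egnell inequality [BE] says that $J$ controls the squared $H^1$ distance to the extremals. So $u_i=W_i+w_i$, with $W_i$ extremal and $\|w_i\|_{H^1}=o(\|u_i\|_{H^1(\mathcal A)})$.

Since $W_i\to0$ on $\{r>r_0\}$, the $W_i$ concentrate at a point, along a subsequence. Since $\Theta(W_i)\to0$, that point lies on $\{r=0\}$. The explicit form of the extremals now gives
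$$\|W_i\|_{H^1(\mathcal A)}\le C\|W_i\|_{L^2(r>r_0)}\le C\|w_i\|_{H^1},$$
which is a contradiction.

**Step 2: the metric.** Put $t=(r_0-r)/\beta$. Fix a smooth concave function $f_0$ on $[0,3]$, equal to $\sin t$ near $0$ and to $1$ on $[2,3]$. Choose a smooth $f$ equal to $f_0$ for $t\le2$ and to $\sinh r$ for $t\ge3$, with $f=f_0+O(\beta)$ in $C^2[0,3]$. Define
$$g=dr^2+\beta^2f^2d\theta^2+g_{S^{n-2}},\qquad0\le r\le r_0 .$$
This metric is smooth at $r=r_0$. Near $r=0$ it has constant scalar curvature and equals a rigid edge metric up to $O(r^2)$. So it is a feasible metric on $S^2\times S^{n-2}$.

Put
$$\mathcal R(u)=\int_{\mathcal A}|\nabla u|^2+\beta^{-2}\int_{t\le3}u^2 .$$
We claim that, for small $\beta$,
$$J(u)\ge c\,\mathcal R(u)\qquad\text{for all }u\in H^1.\tag{18}$$

On $\{t\le3\}$ we have $\beta^2R=-2f_0''/f_0+O(\beta)$. The leading term is nonnegative, and positive near $t=0$. By the Poincaré inequality on the discs, this region contributes at least $c\int_{t\le3}(|\nabla u|^2+\beta^{-2}u^2)$ to $E(u)$. The one-dimensional Hardy inequality gives
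$$\int_{\mathcal A}\beta^{-2}(1+t)^{-2}u^2\le C\mathcal R(u).$$

Let $\eta$ be a logarithmic cutoff, equal to $0$ for $t\le3$ and to $1$ for $t\ge\Lambda$. The last two estimates give
$$E(u)\ge E(\eta u)+c\int(1-\eta^2)|\nabla u|^2+c\beta^{-2}\int_{t\le3}u^2-C\Big(\frac1{\log\Lambda}+\Lambda^2\beta^2\Big)\mathcal R(u).$$
Apply (17) to $\eta u$. Taking $\Lambda$ large and then $\beta$ small, we obtain
$$E(u)\ge Y_\beta\|\eta u\|_N^2+c\mathcal R(u).$$

The region $\{t\le\Lambda\}$ has bounded geometry at scale $\beta$. So its Sobolev inequality gives
$$Y_\beta\big(\|u\|_N^2-\|\eta u\|_N^2\big)\le Y_\beta\|u\|^2_{L^N(t\le\Lambda)}\le C_\Lambda\beta^{2/n}\mathcal R(u).$$
This proves (18).

Concentrating bubbles at the edge show $Y(g)\le Y_\beta$, so $Y(g)=Y_\beta$. A minimizer could be taken positive, yet it would have $\mathcal R=0$. So there is none.

**Step 3: an energy gap.** Each $p\in\Sigma$ has a chart with $h=0$, disjoint from $\mathcal A$. Apply (18) to $\chi_*U+\lambda\psi$ as in §5, and let $\lambda\to0$. This gives $\mathcal E(G)\ge c\mathcal R(G)$, and by density this holds for $G=G_p$. So the mass is negative, and $A<0$ in (6).

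Suppose that positive solutions of $Lu_\nu=u_\nu^{N-1}$ satisfy $\mathcal Y(u_\nu)\to Y_\beta$. By (18) their weak limit is zero. By the decomposition in §6 they form a single bubble, at some $p\in\Sigma$. Away from $p$ they are locally bounded and satisfy a Harnack inequality. So suitable multiples of $u_\nu$ converge there to $G_p$.

In the flat chart, the Pohozaev field of $u=u_\nu$,
$$\Big(\rho\,\partial_\rho u+\frac{n-2}2u\Big)\nabla u-\Big(\frac12|\nabla u|^2-\frac1Nu^N\Big)\rho\,\partial_\rho ,$$
is bounded and divergence-free. Its flux through $\partial B_s$ therefore vanishes. After normalization, this flux converges to the flux of the quadratic terms for $G_p$, which equals $-\frac12(n-2)^2\beta|S^{n-1}|A\ne0$. This is a contradiction.

So for some $\delta>0$ no metric of constant scalar curvature in the conformal class has $\mathcal Y<Y_\beta+\delta$. The flow decreases $\mathcal Y$, so no flow starting below this level converges. Such initial metrics exist because $Y(g)=Y_\beta$. ∎
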